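# Distributed Secret Sharing from Correlated Random Variables: A Capacity Dichotomy for Access Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Chou's model of distributed secret sharing, $D$ sub-dealers and $L$ participants observe a memoryless source. The sub-dealers use a public channel to establish secrets that only authorized coalitions can recover. We determine, for every $D\ge2$, which monotone access structures have a single-letter capacity region. For the all-or-nothing and one-out-of-$L$ structures, we prove a converse that meets Chou's random-binning inner bound for every source and every $D$. It holds even if the sub-dealers randomize and interact. For every other access structure, no algorithm approximates the sum capacity to within any additive constant, already with two sub-dealers.

## I. Introduction

Suppose that several stations, called sub-dealers, hold observations correlated with those of $L$ participants and can address them only in public. Each station wants to establish a secret. Authorized coalitions of participants must recover all the secrets, and other coalitions must learn nothing about them.

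Chou [1] introduced this extension of the problem of Shamir [2] and Blakley [3], and derived inner and outer bounds on the secret rates. He obtained the capacity for one dealer with the all-or-nothing structure, and for threshold structures with pairwise keys. With several sub-dealers and an arbitrary source, the problem was left open even for the all-or-nothing structure.

Our contributions are as follows.

1. We give a new outer bound for general access structures. It implies the outer bound of [1] and can be strictly smaller.
2. We obtain the capacity region of the all-or-nothing and one-out-of-$L$ structures, for all sources and any number of sub-dealers.
3. We show that this list is complete. For any other fixed access structure and any fixed $D\ge2$, the sum capacity is uncomputable.

### A. Related work

Later work on this model, such as [4], [5], concerns a single dealer. Our converse uses the method of Csiszár and Narayan [6], which extracts Slepian–Wolf rates from an arbitrary protocol. See also [7] for silent terminals and [8] for multiple keys. The converse of [1] treats each pair of an authorized and an unauthorized coalition separately. Our new step is to extract one vector of rates that serves all the pairs at once.

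Li [9] proved undecidability results for network coding. Uncomputability was recently shown for quantum capacity [10] and for Gaussian networks [11], and [11] also surveys results for discrete relay and interference channels. Like [10], we start from the theorem of Bowen, Chapman, Lubotzky and Vidick on permutation tests [12], [13].

Our source borrows three known ideas: a common linear code at separate encoders [14], cooperative jamming [15], and erasures that favor multi-letter codes [16]. Its analysis uses the entropic Freiman–Ruzsa theorem [17] and linearity testing [18], [19].

### B. Paper organization

Sections II and III give the notation and the model, and Section IV states the results. Sections V and VI prove achievability and the converse. Section VII proves uncomputability, with four lemmas deferred to the appendices. Section VIII concludes.

## II. Notation

Logarithms are in base 2, and $[n]=\{1,\dots,n\}$. We write $X_{\mathcal A}=(X_l)_{l\in\mathcal A}$ for random variables and $R_{\mathcal S}=\sum_{d\in\mathcal S}R_d$ for rates. For a permutation $\pi$ of $[n]$, $\|\pi\|$ is the fraction of points that it moves. The submatrix of $\Psi$ with rows $F$ and columns $E$ is $\Psi_{F,E}$. The coset of a subspace $V$ that contains $G$ is $G\bmod V$.

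## III. Problem statement

Let $\mathcal L=[L]$ and $\mathcal D=[D]$. Sub-dealer $d$ observes $Y_d^n$ and participant $l$ observes $X_l^n$, drawn i.i.d. from a source $p_{X_{\mathcal L}Y_{\mathcal D}}$ on finite alphabets. An access structure $\mathbb A$ is a family of subsets of $\mathcal L$, closed under supersets, with $\mathcal L\in\mathbb A$ and $\emptyset\notin\mathbb A$. Put $\mathbb U=2^{\mathcal L}\setminus\mathbb A$ and $\mathbb A_t=\{\mathcal A:|\mathcal A|\ge t\}$. Thus $\mathbb A_L$ is the all-or-nothing structure and $\mathbb A_1$ is the one-out-of-$L$ structure.

**Definition 1.** In a *strategy*, sub-dealer $d$ holds $\bar Y_d=(Y_d^n,\Omega_d)$, where $\Omega_d$ is independent finite private randomness. Public messages $M=(M_1,M_2,\dots)$ are sent in a fixed order, and $M_k$ is a function of $\bar Y_{d(k)}$ and $M^{k-1}$. Sub-dealer $d$ computes a secret $S_d\in[\lceil2^{nR_d}\rceil]$ from $(\bar Y_d,M)$. Each $\mathcal A\in\mathbb A$ computes an estimate $\hat S(\mathcal A)$ of $S=S_{\mathcal D}$ from $(X^n_{\mathcal A},M)$.

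**Definition 2.** A rate tuple is *achievable* if some sequence of strategies satisfies

$$\max_{\mathcal A\in\mathbb A}\mathbb P[\hat S(\mathcal A)\ne S]\to0,\qquad \max_{\mathcal U\in\mathbb U}I(S;M,X^n_{\mathcal U})\to0,\qquad \sum_d\log\lceil2^{nR_d}\rceil-H(S)\to0.\tag{1}$$

The capacity region $\mathcal C(\mathbb A)$ is the closure of the set of achievable tuples. The sum capacity $C_\Sigma$ is the maximum of $R_{\mathcal D}$ over this region.

In [1], each sub-dealer sends one message, and its message and secret are functions of $Y_d^n$ alone. Our achievability proofs use only such strategies, while our converses cover Definition 1. Every result therefore holds in both models.

For nonempty $\mathbb A'\subseteq\mathbb A$ and $\mathbb U'\subseteq\mathbb U$, let $\mathcal R(\mathbb A',\mathbb U')$ be the set of $R\in\mathbb R_+^D$ for which some $R'\in\mathbb R_+^D$ satisfies, for all $\mathcal S\subseteq\mathcal D$,

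$$R'_{\mathcal S}\ge\max_{\mathcal A\in\mathbb A'}H(Y_{\mathcal S}|Y_{\mathcal S^c}X_{\mathcal A}),\qquad R_{\mathcal S}+R'_{\mathcal S}\le\min_{\mathcal U\in\mathbb U'}H(Y_{\mathcal S}|X_{\mathcal U}).\tag{2}$$

Chou's inner bound [1, Theorem 1] is

$$\mathcal R(\mathbb A,\mathbb U)\subseteq\mathcal C(\mathbb A).\tag{3}$$

## IV. Results

### A. General access structures

Call $(\mathbb A',\mathbb U')$ *ordered* if $I(P;X_{\mathcal A}|Q)\ge I(P;X_{\mathcal U}|Q)$ for all $\mathcal A\in\mathbb A'$, all $\mathcal U\in\mathbb U'$, and all Markov chains $(P,Q)-Y_{\mathcal D}-X_{\mathcal L}$. This is the less-noisy order of Körner and Marton [20]. It holds for every source when each $\mathcal U\in\mathbb U'$ is contained in each $\mathcal A\in\mathbb A'$.

**Theorem 1 (Outer bound).** *If $(\mathbb A',\mathbb U')$ is ordered, then $\mathcal C(\mathbb A)\subseteq\mathcal R(\mathbb A',\mathbb U')$. In particular, $\mathcal C(\mathbb A)=\mathcal R(\mathbb A,\mathbb U)$ whenever $(\mathbb A,\mathbb U)$ is ordered.*

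*Proof.* See Sections V and VI. ∎

Taking $\mathbb A'=\{\mathcal A\cup\mathcal U\}$ and $\mathbb U'=\{\mathcal U\}$ gives $R_{\mathcal S}\le I(Y_{\mathcal S};X_{\mathcal A}Y_{\mathcal S^c}|X_{\mathcal U})$, which is the outer bound of [1, Theorem 2].

**Theorem 2 (Dichotomy).** *Fix an access structure $\mathbb A$.*

*(i) If $\mathbb A\in\{\mathbb A_1,\mathbb A_L\}$, then $\mathcal C(\mathbb A)=\mathcal R(\mathbb A,\mathbb U)$ for every $D\ge1$ and every source.*

*(ii) Otherwise, fix any $D\ge2$. From a Turing machine and an integer $k\geq 1$, one can compute a source with rational probabilities and a rational $\tau$ such that $C_\Sigma\ge\tau$ if the machine halts and $C_\Sigma\le\tau-k$ if it does not.*

*Proof.* In case (i), every unauthorized set is contained in every authorized set, so Theorem 1 applies. For (ii), see Section VII. ∎

In case (ii), no algorithm approximates $C_\Sigma$ to within a constant. Nor can an algorithm produce upper bounds converging to $C_\Sigma$, since it could then enumerate the machines that do not halt.

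This excludes any single-letter formula of the usual kind, namely a maximum of entropy expressions over auxiliary variables with computably bounded alphabets, subject to Markov conditions and non-strict entropy inequalities. Grid search with relaxed constraints approximates such a maximum from above.

### B. All-or-nothing access structure

**Corollary 1 (Capacity region).** *$\mathcal C(\mathbb A_L)$ is the set of $R\in\mathbb R^D_+$ for which some $R'$ satisfies*

$$H(Y_{\mathcal S}|Y_{\mathcal S^c}X_{\mathcal L})\le R'_{\mathcal S}\le\min_{l\in\mathcal L}H(Y_{\mathcal S}|X_{\mathcal L\setminus\{l\}})-R_{\mathcal S}\qquad\forall\mathcal S\subseteq\mathcal D.$$

**Corollary 2 (Two sub-dealers).** *Let $D=2$, $\alpha_{\mathcal S}=\min_l I(Y_{\mathcal S};X_{\mathcal L}Y_{\mathcal S^c}|X_{\mathcal L\setminus\{l\}})$ and $\beta=I(Y_1;Y_2|X_{\mathcal L})$. Then $\mathcal C(\mathbb A_L)$ is given by*

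$$0\le R_1\le\alpha_1,\qquad0\le R_2\le\alpha_2,\qquad R_1+R_2\le\min(\alpha_{12},\ \alpha_1+\alpha_2-\beta).$$

*Proof.* Lower $R'$ until $R'_1+R'_2=H(Y_1Y_2|X_{\mathcal L})$. Then $R'_1=H(Y_1|Y_2X_{\mathcal L})+s$ with $0\le s\le\beta$. The remaining constraints are $R_1\le\alpha_1-s$, $R_2\le\alpha_2-\beta+s$ and $R_1+R_2\le\alpha_{12}$. Eliminate $s$. ∎

**Example.** Let $a,b,c$ be independent uniform strings of 2, 2 and 1 bits. Take $Y_1=(a,c)$, $Y_2=(b,c)$, $X_1=a$ and $X_2=b$. Then $\alpha_1=\alpha_2=\beta=1$ and $\alpha_{12}=2$, so the capacity region is the triangle $R_1+R_2\le1$. The all-or-nothing inner bound [1, Theorem 3] is the origin, and the outer bound [1, Theorem 4] is the unit square.

### C. Threshold access structures

**Corollary 3.** *$\mathcal C(\mathbb A_1)$ is the set of $R\in\mathbb R_+^D$ for which some $R'$ satisfies*

$$\max_lH(Y_{\mathcal S}|Y_{\mathcal S^c}X_l)\le R'_{\mathcal S}\le H(Y_{\mathcal S})-R_{\mathcal S}\qquad\forall\mathcal S\subseteq\mathcal D.$$

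*For $1<t<L$ and $D\ge2$, the sum capacity of $\mathbb A_t$ is uncomputable.*

## V. Achievability proof

The analysis of (3) in [1, Section V-A] assumes strict inequalities in (2). Our regions include cases with no slack, so we add a short argument for them.

For independent random binnings of the $Y_d^n$, that analysis proves two estimates.

- If the public rates strictly satisfy the first family in (2), every authorized set decodes $Y^n_{\mathcal D}$ with exponentially small error.
- If the total bin rate of every nonempty set $\mathcal S$ of sub-dealers is below $H(Y_{\mathcal S}|X_{\mathcal U})$, the bin indices are exponentially close to uniform and independent of $X^n_{\mathcal U}$.

Let $(R,R')$ satisfy (2) for $(\mathbb A,\mathbb U)$, and let $\epsilon>0$. Sub-dealer $d$ forms indices $M_d,\tilde S_d,M'_d$ of rates $(R'_d-\epsilon)^+$, $(R_d-\epsilon)^+$ and $2\epsilon$. It publishes $M_d$ and $M'_d$. The first estimate gives reliability.

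Apply the second estimate to those pairs $(M_d,\tilde S_d)$ that have positive rate. Up to an exponentially small variational distance, $\tilde S_{\mathcal D}$ is uniform and independent of $(M_{\mathcal D},X^n_{\mathcal U})$. Under this ideal law, revealing $M'_{\mathcal D}$ lowers the conditional min-entropy of each $\tilde S_{\mathcal S}$ by at most $2D\epsilon n+O(1)$.

Each sub-dealer now hashes $\tilde S_d$ to rate $(R_d-(2D+2)\epsilon)^+$. By the distributed leftover hash lemma [1, Lemma 3], independent two-universal hashes with output lengths $\ell_d$ leave a variational distance of at most $(\sum_{\mathcal S\ne\emptyset}2^{\ell_{\mathcal S}-H_\infty(\tilde S_{\mathcal S}|M_{\mathcal D}M'_{\mathcal D}X^n_{\mathcal U})})^{1/2}$. Applied to the sub-dealers with nonempty output, this is exponentially small. Some fixed choice of binnings and hashes therefore satisfies (1). Letting $\epsilon\to0$ gives (3).

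## VI. Converse proof

Let $(\mathbb A',\mathbb U')$ be ordered, and let $\mathcal A\in\mathbb A'$ and $\mathcal U\in\mathbb U'$. For functions $P,Q$ of $\bar Y_{\mathcal D}$, put $Q_i=(Q,X^{i-1}_{\mathcal A},X^n_{\mathcal U,i+1})$. Exchanging one coordinate at a time gives

$$I(P;X^n_{\mathcal A}|Q)-I(P;X^n_{\mathcal U}|Q)=\sum_{i}\big[I(P;X_{\mathcal A,i}|Q_i)-I(P;X_{\mathcal U,i}|Q_i)\big].$$

Each term is nonnegative, because $(P,Q_i)-Y_{\mathcal D,i}-X_{\mathcal L,i}$ is a Markov chain. Hence $\bar H(P|Q):=\max_{\mathcal A'\in\mathbb A'}H(P|QX^n_{\mathcal A'})$ satisfies

$$H(P|QX^n_{\mathcal A})\le\bar H(P|Q)\le H(P|QX^n_{\mathcal U}).\tag{4}$$

Given a strategy, define

$$nR'_d=\sum_{k:\,d(k)=d}\bar H(M_k|M^{k-1})+\bar H(\bar Y_d|M,S,\bar Y_{[d-1]})-H(\Omega_d).$$

This vector does not depend on $\mathcal A$ or $\mathcal U$. Fix $\mathcal S\subseteq\mathcal D$.

*Lower bound.* Use the left side of (4) and condition further on $\bar Y_{\mathcal S^c}$. Messages from $\mathcal S^c$ then have zero entropy given the earlier messages, so

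$$\begin{aligned}nR'_{\mathcal S}+H(\Omega_{\mathcal S})&\ge H(M|\bar Y_{\mathcal S^c}X^n_{\mathcal A})+H(\bar Y_{\mathcal S}|M,S,\bar Y_{\mathcal S^c}X^n_{\mathcal A})\\&\ge H(\bar Y_{\mathcal S}|\bar Y_{\mathcal S^c}X^n_{\mathcal A})-H(S|MX^n_{\mathcal A}).\end{aligned}$$

Fano's inequality gives $R'_{\mathcal S}\ge H(Y_{\mathcal S}|Y_{\mathcal S^c}X_{\mathcal A})-o(1)$.

*Upper bound.* If $d(k)\in\mathcal S$, then $H(M_k|M^{k-1}X^n_{\mathcal U})=I(\bar Y_{\mathcal S};M_k|M^{k-1}X^n_{\mathcal U})$. The right side of (4) therefore gives

$$\begin{aligned}nR'_{\mathcal S}+H(\Omega_{\mathcal S})&\le I(\bar Y_{\mathcal S};M|X^n_{\mathcal U})+H(\bar Y_{\mathcal S}|M,S_{\mathcal S},X^n_{\mathcal U})\\&=H(\bar Y_{\mathcal S}|X^n_{\mathcal U})-H(S_{\mathcal S}|MX^n_{\mathcal U}).\end{aligned}$$

Secrecy and uniformity give $R_{\mathcal S}+R'_{\mathcal S}\le H(Y_{\mathcal S}|X_{\mathcal U})+o(1)$.

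The vectors $R'$ are bounded, and any limit point satisfies (2). This proves Theorem 1. ∎

## VII. Proof of uncomputability

We build a source on which the two sub-dealers do best by using the same linear code. Erasures force this code to copy bits along permutations. Rarely observed parities then make the rate depend on relations among the permutations.

### A. A problem on permutations

We use the following result of [12, Theorems 7.3 and 7.4] and [13, Theorem 2.31], also stated in [10, Proposition 2].

**Fact 1.** *From a Turing machine one can compute a finite set $\mathcal W$ of words in a finitely generated free group, a family $\mathcal P\subseteq2^{\mathcal W}$, and a rational $g_0>0$ with the following property. For an action $\sigma$ on a finite set, call a point $i$* rejected *if its pattern $\{w\in\mathcal W:\sigma(w)i=i\}$ is not in $\mathcal P$. If the machine halts, some finite action rejects no point. Otherwise, every finite action rejects at least a fraction $g_0$ of the points.*

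The cited tests draw a challenge at random. We have taken the conjunction of their challenges, which preserves both conclusions.

**Lemma 1.** *From a Turing machine one can compute an integer $m$, a nonempty set $\mathcal T$ of triples of distinct elements of $[m]$, and rationals $c_0,\dots,c_m$ and $g>0$, such that:*

*(a) Two triples share at most one element. The graph $\Gamma$ that joins elements of a common triple has no triangles other than the triples.*

*(b) For permutations $\pi=(\pi_e)_{e\in[m]}$ of $[n]$ and $t=(x,y,z)\in\mathcal T$, put*

$$d_t(\pi)=\|\pi_z^{-1}\pi_y\pi_x\|,\qquad\Theta(\pi)=c_0+\sum_{e=1}^mc_e\|\pi_e\|+\sum_td_t(\pi).$$

*If the machine halts, some $\pi$ has $\Theta(\pi)=0$ and $d_t(\pi)=0$ for all $t$. Otherwise, $\Theta(\pi)\ge g$ for all $n$ and $\pi$.*

*Proof.* See Appendix A. ∎

### B. The source

Let $c_*\ge1$ be the absolute integer constant of Lemma 2 below. For $e\in[m]$ and $t=(x,y,z)$, set

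$$\eta=\frac1{4c_*m},\qquad\eta_e=e\eta,\qquad q_e=\frac{(1-\eta_e)^2}4,\qquad\kappa_t=q_xq_yq_z(4-q_x-q_y-q_z).$$

Let $\kappa=\min_t\kappa_t>0$ and $\gamma_e=4\kappa c_e\epsilon^3$, where $\epsilon>0$ is a rational small enough that

$$\max_e|\gamma_e|+8|\mathcal T|\epsilon\le\eta^2/2,\qquad16|\mathcal T|^2\epsilon\le1.\tag{5}$$

Let $T=(T_1,T_2,T_3)$ be a random list of linear forms in $(a,b)\in\mathbb F_2^m\times\mathbb F_2^m$, made of three independent parts.

1. $T_1$ contains each coordinate independently with probability $1/2$.
2. Independently for each $e$, $T_2$ contains each of $a_e$ and $b_e$ with probability $\eta_e$, and the two indicators have covariance $\gamma_e$. This is a valid law by (5).
3. For each $(x,y,z)\in\mathcal T$, $T_3$ contains each of $b_x+a_y$, $b_y+b_z$ and $a_x+a_z$ independently with probability $\epsilon$.

Put $h=\mathbb E\operatorname{rank}T$. For $d=1,2$, let $Y_d=(A_d,B_d,K_d)$. The six components are uniform on $\mathbb F_2^m$ and independent of each other and of $T$. Any further sub-dealers observe constants. Define

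$$G_d=(A_d,B_d),\qquad G=G_1+G_2,\qquad K=(K_1,K_2),$$
$$W=(K,\,T,\,TG),\qquad Z=(A_1+K_2,\ K_1+B_2).$$

Since $\mathbb A\notin\{\mathbb A_1,\mathbb A_L\}$, some participant $l$ has $\{l\}\in\mathbb U$ and $\mathcal L\setminus\{l\}\in\mathbb A$. Indeed, if some singleton is authorized, choose $l$ whose singleton is not. If none is, choose $l$ outside a proper authorized subset of $\mathcal L$.

Write $W$ as a bit string. For each minimal authorized set, split $W$ into fresh uniform additive shares among its members. Participant $l$ also receives $Z$. This defines $X_{\mathcal L}$, with three properties:

- Every authorized set can compute $W$.
- $X_{\mathcal L\setminus\{l\}}$ is a function of $W$ and independent randomness.
- Every unauthorized set sees at most $Z$ and independent randomness, and $\{l\}$ does see $Z$.

### C. The sum capacity

From now on, these symbols denote blocks of length $n$, and $N=mn$. The coordinates of $\mathbb F_2^{2N}$ are $a_{i,e}$ and $b_{i,e}$, and we call $e$ their *type*. Entropies involving the values of a random list of forms are conditioned on that list.

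A *matching code* is a subspace $\{(a,\Pi a)\}$, where $\Pi$ is an $N\times N$ permutation matrix. It pairs each $a$-coordinate with a $b$-coordinate, and each pair carries one free bit. The matching codes that preserve types are

$$V_\pi=\{(a,b):b_{\pi_e(i),e}=a_{i,e}\text{ for all }i,e\}.$$

Put $r(V)=\mathbb E\dim T(V)$ and $\rho=\inf_{n,\pi}r(V_\pi)/n$.

**Proposition 1.** $C_\Sigma=2m+h-\rho$.

The proof uses two lemmas.

**Lemma 2 (Stability).** *There is an absolute constant $c_*$ with the following property. Let $G_1=(A_1,B_1)$ and $G_2=(A_2,B_2)$ be independent in $\mathbb F_2^{2N}$, with arbitrary laws, and let $G=G_1+G_2$. Put*

$$\Delta=N-\tfrac12H(A_1)-\tfrac12H(B_2)+H(T_1G)-\tfrac34N.$$

*Then $\Delta\ge0$, and some matching code $V$ satisfies $N-H(G\,|\,G\bmod V)\le c_*\Delta$.*

*Proof.* See Appendix B. ∎

**Lemma 3 (Rare observations).** *Let $\mathcal O$ be a random list of coordinates. Let $\mathcal X$ be an independent random list of forms that involves each coordinate with probability at most $\zeta$. For every matching code $V$ and every $G$ independent of the lists,*

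$$H(\mathcal XG|\mathcal OG)\ge\mathbb E\big[\dim(\mathcal O,\mathcal X)(V)-\dim\mathcal O(V)\big]-2\zeta\big(N-H(G\,|\,G\bmod V)\big).$$

*Proof.* See Appendix C. ∎

We first deduce that all independent $G_1,G_2$ satisfy

$$N-\tfrac12H(A_1)-\tfrac12H(B_2)+H(TG)\ge n\rho.\tag{6}$$

Take $V$ from Lemma 2, and note that $\mathbb E\dim T_1(V)=3N/4$. Apply Lemma 3 with $\mathcal O=T_1$, $\mathcal X=(T_2,T_3)$ and $\zeta=m\eta+|\mathcal T|\epsilon\le1/(2c_*)$. The left side of (6) is then at least $r(V)+(1-2\zeta c_*)\Delta\ge r(V)$.

Suppose that $k$ pairs of $V$ join different types. Rematch their coordinates to obtain a code $V_\pi$, so that $\dim(V\cap V_\pi)\ge N-k$.

The bit of a pair $(a_{i,e},b_{j,e'})$ is hidden from $(T_1,T_2)$ with probability $\frac14(1-\eta_e)(1-\eta_{e'})$, plus $\gamma_e/4$ if $(i,e)=(j,e')$. For any matching,

$$\sum_{\text{pairs}}(1-\eta_e)(1-\eta_{e'})=n\sum_e(1-\eta_e)^2-\tfrac12\sum_{\text{pairs}}(\eta_e-\eta_{e'})^2.$$

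Passing from $V$ to $V_\pi$ thus lowers the expected dimension seen by $(T_1,T_2)$ by at least $k(\eta^2/8-\max_e|\gamma_e|/4)$. It raises the additional dimension seen by $T_3$ by at most $2|\mathcal T|\epsilon k$. This follows from Lemma 3 for the code $V_\pi$, with $G$ uniform on $V$, $\mathcal O=(T_1,T_2)$ and $\mathcal X=T_3$. By (5), $r(V)\ge r(V_\pi)\ge n\rho$, which proves (6).

*Achievability in Proposition 1.* Fix $\pi$, and let $\tilde Y_d=(K_d,G_d\bmod V_\pi)$ for $d=1,2$. Given $(\tilde Y_1,\tilde Y_2)$, the strings $A_1$ and $B_2$ are independent and uniform. Hence $\tilde Y_1$, $\tilde Y_2$ and $Z$ are mutually independent.

Apply (3) to repetitions of this block source, with

$$R'_1=H(\tilde Y_1|W),\qquad R'_2=H(\tilde Y_2|\tilde Y_1W),\qquad R_d=H(\tilde Y_d)-R'_d.$$

Given $(\tilde Y_1,\tilde Y_2)$, the vector $G$ is uniform on a coset of $V_\pi$. The sum rate per block is therefore $I(\tilde Y_1\tilde Y_2;W)=2N+nh-r(V_\pi)$.

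*Converse in Proposition 1.* Put $Q=(K,S,M)$. The sub-dealers' observations are independent. They remain independent given $M$, because each message depends on one observation and the earlier messages. They also remain independent given $Q$, because $(K_d,S_d)$ is a function of $(\bar Y_d,M)$. The list $T$ is independent of all of them.

Reliability for $\mathcal L\setminus\{l\}$ and secrecy against $\{l\}$ give

$$nR_{\mathcal D}\le I(S;W|M)-I(S;Z|M)+o(n)\le\theta+nh-H(TG|Q)+o(n),\tag{7}$$

where $\theta=I(S;K|M)-I(S;Z|M)$. We bound $\theta$ in two ways.

First, $Z$ is the sum of $(A_1,K_1)$ and $(K_2,B_2)$, which are independent given $M$. A sum of independent variables has at least the entropy of each summand, so

$$\theta\le H(K|ZM)=H(A_1K_1|M)+H(K_2B_2|M)-H(Z|M)\le H(Z|M).$$

Second, $H(Z|SM)\le H(K|SM)+H(Z|Q)$, so

$$\theta\le H(K|M)-H(Z|M)+H(Z|Q)\le2N-H(Z|M)+H(A_1|Q)+H(B_2|Q).$$

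Adding the two bounds gives $\theta\le N+\frac12H(A_1|Q)+\frac12H(B_2|Q)$. Substitute this in (7) and apply (6) for each value of $Q$. We obtain $nR_{\mathcal D}\le2N+nh-n\rho+o(n)$. ∎

### D. End of the proof of Theorem 2(ii)

Let $r_0$ be the value of $r(V_\pi)$ for $n=1$. Both $r_0$ and $h$ are computable rationals.

**Lemma 4.** *There is a computable $c$, independent of $n$, $\pi$ and $\epsilon$, such that*

$$\Big|\frac{r(V_\pi)}n-r_0-\epsilon^3\Big(\kappa\sum_{e=1}^mc_e\|\pi_e\|+\sum_t\kappa_td_t(\pi)\Big)\Big|\le c\epsilon^4.$$

*Proof.* See Appendix D. ∎

Choose $\epsilon$ satisfying (5) and $c\epsilon\le\kappa g/4$. Put

$$\tau_0=2m+h-r_0+\kappa\epsilon^3(c_0-g/4).$$

If the machine halts, Lemmas 1 and 4 and Proposition 1 give $C_\Sigma\ge\tau_0$. If it does not, then $\kappa_t\ge\kappa$ gives $C_\Sigma\le\tau_0-\kappa g\epsilon^3/2$.

Finally, taking $j$ independent copies of a source multiplies $C_\Sigma$ by $j$. Take $j\ge2k/(\kappa g\epsilon^3)$ and $\tau=j\tau_0$. ∎

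## VIII. Concluding remarks

With at least two sub-dealers, exactly the all-or-nothing and one-out-of-$L$ structures have a computable capacity region for all sources, and random binning achieves it. The other structures still admit a formula on ordered sources, by Theorem 1.

The results extend to chosen secrets. Such a secret can be included in $\Omega_d$ for the converses, and sent with a one-time pad for achievability, as in [1, Section VIII].

Two cases are not covered. For $D=1$, Theorems 1 and 2(i) apply, but we do not classify the remaining structures. Also, Theorem 2(ii) lets the source alphabets grow and makes no claim for a fixed alphabet.

## Appendix A. Proof of Lemma 1

*Step 1: Expressing the test through supports.* Start from Fact 1. Add generators $\bar w$ for $w\in\mathcal W$ and $p_P$ for $P\in\mathcal P$. Write $\|u\|=\|\sigma(u)\|$ and $\omega(u,v)=\|u\|+\|v\|-\|uv\|$. The quantity $\omega(u,v)$ is at least the fraction of points moved by both $u$ and $v$, and it vanishes if there are none. Define

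$$\Lambda(\sigma)=1-\Big\|\prod_Pp_P\Big\|+\sum_w(1-\|w\bar w\|)+\sum_P\Big(\sum_{w\in P}\omega(p_P,w)+\sum_{w\notin P}\omega(p_P,\bar w)\Big).$$

Consider a point outside all the exceptional sets counted by these terms. Some $p_P$ moves it, so it is fixed by every $w\in P$ and by $\bar w$ for every $w\notin P$. Every $w\bar w$ moves it, so every $w\notin P$ moves it. Its pattern is therefore $P$. Hence $\Lambda\ge g_0$ if the machine does not halt.

If the machine halts, take a perfect action on $[n]$ and let it act on the first factor of $[n]\times\mathbb F_2$. Let $\bar w$ flip the second factor above the points fixed by $w$. Let $p_P$ flip it above the points with pattern $P$. Then $\Lambda=0$.

Collecting terms, write $\Lambda=\lambda_0+\sum_u\lambda_u\|u\|$.

*Step 2: Triples.* Introduce a symbol $[u]$ for the empty word, for each generator and its inverse, and for each prefix of a word occurring in $\Lambda$. Impose the relations $[1]=[s^{-1}][s]$ for generators $s$, and $[us]=[u][s]$ for prefixes $us$ of length at least two. Call $[1]$ a *unit*.

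For each occurrence of a symbol $v$ in a relation, introduce new symbols $v',v''$ and new units $\iota',\iota''$. Replace that occurrence by $v''$, and add the relations $v'=\iota'v$ and $v''=\iota''v'$.

Let $[m]$ index all the symbols, and let $\mathcal T$ contain $(x,y,z)$ for each relation $z=yx$. Every cycle in the incidence graph of symbols and triples passes through at least five triples. This gives (a).

Put $\Xi(\pi)=\sum_td_t(\pi)+\sum_{\iota\text{ unit}}\|\pi_\iota\|$, and let $\sigma$ send each generator $s$ to $\pi_{[s]}$. Hamming distance is bi-invariant, so induction along the relations gives $\|\pi_{[u]}^{-1}\sigma(u)\|\le c'\Xi$ for a computable integer $c'$. With $c''=1+c'\sum_u|\lambda_u|$, define

$$\Theta=\Xi+\frac1{c''}\Big(\lambda_0+\sum_u\lambda_u\|\pi_{[u]}\|\Big).$$

This has the required form, and $\Theta\ge\Lambda(\sigma)/c''$. Take $g=g_0/c''$. In the halting case, take an action with $\Lambda=0$ and assign to each symbol the permutation of the word that it represents. Then $\Xi=\Theta=0$. ∎

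## Appendix B. Proof of Lemma 2

All implied constants in this appendix are absolute, and $E,F$ are independent uniformly random subsets of $[N]$.

**Lemma 5.** *Let $\Psi\in GL_N(\mathbb F_2)$ satisfy $\mathbb E\operatorname{rank}\Psi_{F,E}\le N/4+\delta$. Then some permutation matrix $\Pi$ has $\operatorname{rank}(\Psi+\Pi)=O(\delta)$.*

*Proof.* Identify a set $F$ with its indicator vector $f$, and let $D_f$ be the corresponding diagonal matrix.

*Step 1.* By the Laplace expansion, for each $F$ there is a set $I=I(f)$ such that $\Psi_{F,I}$ and $\Psi_{F^c,I^c}$ are invertible. Let $\Phi=\Psi_{F,I}^{-1}\Psi_{F,I^c}$. Row reduction gives

$$\operatorname{rank}\Psi_{F,E}=|E\cap I|+\operatorname{rank}\Phi_{I\setminus E,\,E\setminus I}.$$

A uniformly random submatrix has on average at least a quarter of the rank of the matrix, by subadditivity over four blocks. Hence

$$\mathbb E_E\operatorname{rank}\Psi_{F,E}\ge\tfrac12|F|+\tfrac14\operatorname{rank}\Psi_{F,I^c}.$$

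The same holds with $(F^c,I^c)$ in place of $(F,I)$. The matrix $D_f\Psi+\Psi D_{I(f)}$ consists of the two blocks $\Psi_{F,I^c}$ and $\Psi_{F^c,I}$. So $C_f=\Psi^{-1}D_f\Psi$ satisfies

$$\mathbb E\operatorname{rank}(C_f+D_{I(f)})\le8\delta.$$

*Step 2.* The map $f\mapsto C_f$ is additive. For independent uniform $f,f'$, the vector $I(f+f')+I(f)+I(f')$ therefore has expected weight at most $24\delta$.

By [18], [19], a Boolean function $\psi$ differs from some linear form on at most a fraction $\mathbb P[\psi(f+f')\ne\psi(f)+\psi(f')]$ of its inputs. Applying this to each coordinate of $I$ gives a matrix $J$ with $\mathbb E\operatorname{rank}(C_f+D_{Jf})\le32\delta$. Every $f$ is a sum of two uniformly distributed vectors, so

$$\operatorname{rank}(C_f+D_{Jf})\le64\delta\quad\text{for all }f.$$

Taking $f$ to be all ones shows that $J$ has at most $64\delta$ zero rows.

We also have $C_{ff'}=C_fC_{f'}$ for coordinatewise products. Hence $J(ff')+(Jf)(Jf')$ always has weight at most $192\delta$. A row of $J$ with at least two ones makes the corresponding entry a nonzero bilinear form, which equals 1 with probability at least $1/4$. So there are at most $768\delta$ such rows.

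Replace the rows of both kinds by unit vectors. Then $(Jf)_i=f_{\phi(i)}$ for a map $\phi:[N]\to[N]$. With $s=896\delta$, we get $\operatorname{rank}(D_f\Psi+\Psi D_{Jf})\le s$, and in particular

$$\operatorname{rank}\Psi_{F,\phi^{-1}(F^c)}\le s\quad\text{for all }F.\tag{8}$$

*Step 3.* Choose a largest invertible submatrix $\Psi_{F_0,E_0}$ with $F_0\cap\phi(E_0)=\emptyset$. Its size is at most $s$, by (8). Form the Schur complement

$$\Psi'=\Psi+\Psi_{[N],E_0}\Psi_{F_0,E_0}^{-1}\Psi_{F_0,[N]}.$$

If $\Psi'_{ji}\ne0$, then adding row $j$ and column $i$ gives a larger invertible submatrix. By maximality, $j\in\phi(E_0)$, or $\phi(i)\in F_0$, or $j=\phi(i)$.

The columns of $\Psi$ in $\phi^{-1}(F_0)$ have rank at most $2s$, by (8) with $F=F_0^c$. The same holds for $\Psi'$, which is a left multiple of $\Psi$. Set these columns of $\Psi'$ to zero, together with the rows in $\phi(E_0)$.

The resulting matrix differs from $\Psi$ by rank at most $4s$ and has at most one nonzero entry per column. It therefore has at least $N-4s$ distinct unit columns. Changing the other columns gives a permutation matrix $\Pi$ with $\operatorname{rank}(\Psi+\Pi)\le8s$. ∎

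We now prove Lemma 2. For random variables in $\mathbb F_2^{2N}$, the Ruzsa distance is

$$d[P;Q]=H(P'+Q')-\tfrac12H(P)-\tfrac12H(Q),$$

where $P',Q'$ are independent copies. It is nonnegative and satisfies the triangle inequality. Let $U_V$ be uniform on a subspace $V$. We use the entropic Freiman–Ruzsa theorem.

**Fact 2** [17, Theorem 1.8]. *For any $G_1,G_2$, some subspace $V$ satisfies $d[G_1;U_V]+d[G_2;U_V]\le11\,d[G_1;G_2]$.*

Write

$$\delta(G,V)=2d[G;U_V]=H(G\bmod V)+\big(\dim V-H(G\,|\,G\bmod V)\big).$$

Both summands are nonnegative. Conditioning on the coset shows that every linear map $\Phi$ satisfies

$$|H(\Phi G)-\dim\Phi(V)|\le\delta(G,V).\tag{9}$$

Write $G=(A,B)$. By subadditivity, a uniformly random set of coordinates carries on average at least half of any conditional entropy. Thus

$$\begin{aligned}H(T_1G)=H(A_EB_F)&\ge H(A_E)+\tfrac12H(B|A_E)\\&=\tfrac12\big[H(A_E)+H(B)+H(A_E|B)\big]\\&\ge\tfrac14\big[H(A)+H(B)+H(G)\big].\end{aligned}$$

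Put $u=2N-H(A_1)-H(B_2)\ge0$. Since $H(A)\ge H(A_1)$ and $H(B)\ge H(B_2)$,

$$4\Delta\ge u+H(G)-N\ge\tfrac u2+d[G_1;G_2].$$

So $\Delta\ge0$, the entropies $H(A)$ and $H(B)$ are at least $N-8\Delta$, and $H(G)\le N+4\Delta$.

Take $V$ from Fact 2. We have $H(G\bmod V)\le\sum_dH(G_d\bmod V)$ and $H(G\,|\,G\bmod V)\ge H(G_1\,|\,G_1\bmod V)$. Hence

$$\delta(G,V)\le\delta(G_1,V)+\delta(G_2,V)=O(\Delta).$$

By (9), $V$ and its projections onto the $a$- and $b$-coordinates all have dimension $N+O(\Delta)$. The kernels of the two projections in $V$ thus have dimension $O(\Delta)$. A complement of their sum in $V$ lies in the graph $V_\Psi=\{(a,\Psi a)\}$ of some invertible matrix $\Psi$.

For subspaces, $2d[U_V;U_{V'}]=\dim V+\dim V'-2\dim(V\cap V')$. The triangle inequality therefore gives $\delta(G,V_\Psi)=O(\Delta)$. Using (9) again,

$$\tfrac N2+\mathbb E\operatorname{rank}\Psi_{F,E^c}=\mathbb E\dim T_1(V_\Psi)\le H(T_1G)+O(\Delta)\le\tfrac34N+O(\Delta).$$

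Lemma 5 gives a permutation matrix $\Pi$ with $\operatorname{rank}(\Psi+\Pi)=O(\Delta)$. Its graph $V_\Pi$ is a matching code, and the triangle inequality gives

$$N-H(G\,|\,G\bmod V_\Pi)\le\delta(G,V_\Pi)=O(\Delta).\qquad∎$$

## Appendix C. Proof of Lemma 3

Conditioning on $G\bmod V$ can only lower the left side, and a known translation changes no entropy. So it suffices to treat $G=(\xi,\Pi\xi)$ with $\xi\in\mathbb F_2^N$.

Fix $\mathcal O$. It reveals a set of bits $\xi_O$. Let $J$ be the set of other bits involved in $\mathcal X$. Each bit lies in $J$ with probability at most $2\zeta$.

Given $\xi_O$, the list $\mathcal XG$ is an affine function of $\xi_J$ of rank $k=\dim(\mathcal O,\mathcal X)(V)-\dim\mathcal O(V)$. For fixed $\mathcal X$, the chain rule gives

$$H(\mathcal XG|\xi_O)\ge k-\big(|J|-H(\xi_J|\xi_O)\big)\ge k-\sum_{j\in J}\big(1-H(\xi_j|\xi_O,\xi^{j-1})\big).$$

The summands are nonnegative and do not depend on $\mathcal X$. Their sum over all $j\notin O$ is $|O^c|-H(\xi|\xi_O)\le N-H(\xi)$. Averaging over $\mathcal X$ and $\mathcal O$ proves the lemma. ∎

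## Appendix D. Proof of Lemma 4

Implied constants here are computable from the data of Lemma 1.

Form a graph $\Gamma_\pi$ on the $N$ bits of $V_\pi$, with an edge for each form that $T_3$ may contain. Each edge of $\Gamma$ gives a perfect matching between the bits of its two types. So $\Gamma_\pi$ is an $n$-fold cover of the simple graph $\Gamma$, and its degrees are at most $2|\mathcal T|$. By Lemma 1(a), every triangle of $\Gamma_\pi$ lies above a triple $t$. Following the three forms of $t$ shows that there are $n(1-d_t(\pi))$ such triangles.

The quantity $N-\dim T(V_\pi)$ counts the components of the selected edge set in which $(T_1,T_2)$ reveals no bit. For a set $C$ of bits, let $q(C)$ be the probability that none is revealed. For an edge set $F$, let $\nu(F)$ be the sum of $q(C)$ over its components, isolated bits included. Each edge is selected independently with probability $\epsilon$, so

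$$N-r(V_\pi)=\sum_F\epsilon^{|F|}\hat\nu(F),\qquad\hat\nu(F)=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}\nu(F').$$

Since $\nu$ is additive over components, $\hat\nu(F)=0$ when $F$ is disconnected. A connected $F$ with $k\ge1$ edges has $|\hat\nu(F)|\le2^k(k+1)$. There are at most $N(2|\mathcal T|)^{2k}$ such sets, because each is traced by a walk of length $2k$. By (5), the terms with $k\ge4$ total $O(n\epsilon^4)$.

The empty set contributes

$$\hat\nu(\emptyset)=n\sum_e\Big(q_e+\frac{\gamma_e}4\big(1-\|\pi_e\|\big)\Big).$$

For $1\le k\le3$, replace $q(C)$ by the product of the weights $q_e$ of its bits. Since $\gamma_e=O(\epsilon^3)$, the total error is $O(n\epsilon^4)$.

Every edge, two-edge path and three-edge star of $\Gamma$ has exactly $n$ lifts. These therefore contribute $n$ times a quantity independent of $n$ and $\pi$.

Every non-backtracking three-edge walk of $\Gamma$, taken up to reversal, also has $n$ lifts. Each lift is a path unless it closes into a triangle, and each triangle accounts for three lifts. Direct expansion gives

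$$\hat\nu(\text{path with types }w,x,y,z)=q_xq_y(1-q_w)(1-q_z),$$
$$\hat\nu(\text{triangle with types }x,y,z)=q_xq_y+q_yq_z+q_zq_x-2q_xq_yq_z.$$

A triangle above $t=(x,y,z)$ takes the place of three paths, with values $q_xq_y(1-q_z)^2$ and its cyclic shifts. The net change is $q_xq_yq_z(4-q_x-q_y-q_z)=\kappa_t$.

Hence, for some $\beta_\epsilon$ independent of $n$ and $\pi$,

$$\frac{r(V_\pi)}n=\beta_\epsilon+\sum_e\frac{\gamma_e}4\|\pi_e\|+\epsilon^3\sum_t\kappa_td_t(\pi)+O(\epsilon^4).$$

The case $n=1$ gives $\beta_\epsilon=r_0+O(\epsilon^4)$. Substituting $\gamma_e=4\kappa c_e\epsilon^3$ completes the proof. ∎
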